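# Stably exotic 4-manifolds and non-vector-bundle twists of spin bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two closed smooth 4-manifolds are stably exotic if they become homeomorphic, but never diffeomorphic, after adding copies of $S^2\times S^2$. Kasprowski–Powell asked which triples $(\pi_1,w_1,w_2)$ admit such a pair, and answered the question under a vanishing hypothesis on the fifth homology of $\pi_1$. We answer it for all finitely presented groups by studying the universal twist of spin bordism. The answer involves a third obstruction beyond their two, and this obstruction is already nonzero for $\mathbb Z/8\times\mathbb Z/2$. We then list the admissible triples for all abelian groups and all dihedral 2-groups.

## 0. Introduction

For every closed, connected, nonorientable smooth 4-manifold $M$, Freedman's work [Fre82] provides a homeomorphism
$$M\,\#\,K3\;\cong\;M\,\#\,11(S^2\times S^2).\tag{0.1}$$
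Kreck [Kre84] found manifolds $M$ for which the two sides of (0.1) are not diffeomorphic, however many copies of $S^2\times S^2$ are added to each. A pair of closed 4-manifolds which are stably homeomorphic but not stably diffeomorphic is called *stably exotic*. The oldest example is $\mathbb{RP}^4$ together with Cappell–Shaneson's exotic $\mathbb{RP}^4$ [CS76]. By work of Gompf [Gom84] and Kreck, stably exotic manifolds are nonorientable and have spin universal covers.

If the universal cover of $M$ is spin and $\pi=\pi_1(M)$, then $w_1(TM)$ and $w_2(TM)$ pull back from unique classes $a\in H^1(\pi;\mathbb Z/2)$ and $b\in H^2(\pi;\mathbb Z/2)$. We call $(\pi,a,b)$ the *type* of $M$. It is equivalent data to the normal 1-type.

**Question 0.2** (Kasprowski–Powell [KP25]). Which types contain a stably exotic pair?

Kreck's examples cover the case $a\neq0$, $b=0$. Kasprowski–Powell showed that $ab=0$ is necessary; they use normal classes, in which this condition reads $w_1^3=w_1w_2$. They also found a secondary obstruction in a quotient of $H^4(\pi;\mathbb Z/2)$, and showed that these two obstructions decide the question when the fifth homology of $\pi$ vanishes. Later work on stable exotica concerns fillings of 3-manifolds [KOPR26], knotted surfaces [GK26], and examples with small Euler characteristic [Cam26].

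Our goal is to answer Question 0.2 with no hypothesis on $\pi$. Roughly speaking, stably exotic pairs exist exactly when $a$ and $b$ can be given disjoint supports in $B\pi$, as far as 5-cycles can tell.

### Statement of results

Let $P_n=K(\mathbb Z/2,n)$, and regard $(a,b)$ as a map $B\pi\to P_1\times P_2$. A *separation* of a subcomplex of $B\pi$ is a deformation of this map, over that subcomplex, into $P_1\vee P_2$. The group $\pi_4(P_1\vee P_2)$ is $\mathbb Z/4$, and $\pi_1$ acts on it by $-1$. So if $g$ is a separation of the 4-skeleton, the obstruction to extending $g$ over the 5-cells defines a homomorphism
$$o(g)\colon H_5(\pi;\mathbb Z^a)\longrightarrow\mathbb Z/4,$$
where $\mathbb Z^a$ denotes the integers twisted by $a$.

**Theorem** (Theorem 2.10 and Proposition 2.4). *Let $\pi$ be a finitely presented group.*

1. *There is a stably exotic pair of type $(\pi,a,b)$ if and only if $a\ne0$ and the 4-skeleton of $B\pi$ has a separation $g$ with $o(g)=0$.*
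2. *If $a\neq 0$, the 4-skeleton has a separation if and only if some class $c\in H^2(\ker a;\mathbb Z/2)$ has transfer $b$ and Evens norm $0$.*

One need not search through all separations. Corollary 2.11 shows that any single $g$ computes the differential $d_5$ left undetermined in [KP25]. We do not give a cochain formula for $o(g)$, but it can be controlled well enough to give complete lists.

**Theorem** (Theorems 3.4 and 3.6). *Assume $a\neq0$.*

1. *If $\pi$ is finitely generated abelian, there is a stably exotic pair of type $(\pi,a,b)$ exactly in the following cases:*
   - *$b=0$;*
   - *$b=ay$, where $a$ lifts to a homomorphism $\pi\to\mathbb Z/8$ and $y\in H^1(\pi;\mathbb Z/2)$ lifts to $\mathbb Z/4$;*
   - *$b=ay$, where $a$ lifts to $\mathbb Z/16$ and $y$ is arbitrary.*
2. *Let $\pi$ be a dihedral 2-group of order at least $8$, and let $x,y\in H^1(\pi;\mathbb Z/2)$ be dual to two generating reflections. There is a stably exotic pair exactly when $b=0$, or when $|\pi|\ge16$ and $(a,b)$ is $(x,y^2)$ or $(y,x^2)$.*

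In particular, $\mathbb Z/8\times\mathbb Z/2$ carries a type for which the first two obstructions vanish and yet no stably exotic pair exists (Proposition 3.1).

We work in the setting of Debray–Yu [DY23], and use their results in Corollary 1.5 and Lemma 1.8. They treat spin bordism twisted by arbitrary classes $(a,b)$ as a module Thom spectrum, whether or not a vector bundle realizes those classes. This lets them work over the universal base $P_1\times P_2$, restrict to its two axes, and compute with an Adams spectral sequence over $\mathcal A(1)$. They also suggest that this could help with stable diffeomorphism problems. On the axes, the K3 surface is detected by pin$^+$ bordism and by the signature. We glue these two invariants, and prove that the result is universal up to a change of coefficients in degree 5. The use of $P_2$ as a universal example in the oriented case goes back to Teichner [Tei93].

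### Outline

In §1 we set up twisted spin bordism, recall why Question 0.2 is a question about the K3 surface, and compute two examples. In §2 we study separations and prove the main theorem. §3 contains the applications. Cohomology has $\mathbb Z/2$ coefficients unless others are shown, and $X^{(n)}$ is the $n$-skeleton of $X$.

## 1. Twisted spin bordism and the K3 surface

### 1.1. Fake vector bundle twists

Write $B=P_1\times P_2$ and $V=P_1\vee P_2$.

**Definition 1.1.** A *twisted space* is a CW complex $X$ with a map $(a,b)\colon X\to B$. Let $E_X$ be the homotopy pullback of this map and $(w_1,w_2)\colon BO\to B$. Let $M(X)$ be the Thom spectrum of the inverse of the stable bundle $E_X\to BO$, and put $\Omega_n(X)=\pi_nM(X)$.

Thus $\Omega_n(X)$ is the bordism group of closed $n$-manifolds with a map $f$ to $X$ and identifications of $f^*a$ and $f^*b$ with their tangential classes $w_1$ and $w_2$. Homotopy pullback and the Thom spectrum functor preserve homotopy colimits, so $M$ does too. In particular,
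$$M(X)\simeq\operatorname*{colim}_{x\in X}M(x).\tag{1.2}$$
Each $M(x)$ is a free $MT\mathrm{Spin}$-module of rank one, and (1.2) is a Thom spectrum in the sense of [ABGHR14]; see [HJ20] and [DY23, §1.2.3]. Debray–Yu call these twists *fake vector bundle twists*. The classes appearing in their formulas are those of the normal bundle, which for us are $a$ and $a^2+b$.

A loop $\gamma$ in $X$ acts on $M(x)$ by $(-1)^{a(\gamma)}$. Hence a bordism class $z$ has a fundamental class $[z]\in H_*(X;\mathbb Z^a)$. For connected $X$, let $\kappa\in\Omega_4(X)$ be the image of the generator $[K3]$ of $\Omega_4(*)=\Omega_4^{\mathrm{Spin}}\cong\mathbb Z$. If $a\neq0$, then $2\kappa=0$. If $X'\to X$ is a map of twisted spaces and $\kappa$ vanishes over $X'$, then it vanishes over $X$.

The $ko$-module $M^{ko}(X)=M(X)\wedge_{MT\mathrm{Spin}}ko$ has the same homotopy groups as $M(X)$ in degrees at most 7. For a $ko$-module $L$, let $H^*_{ko}(L)=\pi_{-*}\mathrm{Map}_{ko}(L,H\mathbb Z/2)$. This is a module over $\mathcal A(1)=\langle \mathrm{Sq}^1,\mathrm{Sq}^2\rangle$.

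**Theorem 1.3** (Baker–Lazarev [BL01], Debray–Yu [DY23, §§2.2–2.3]). *There is a Thom isomorphism $H^*_{ko}(M^{ko}(X))\cong U\cdot H^*(X)$, under which $\mathrm{Sq}^i(Ux)=U\,D_i(x)$, where*
$$D_1(x)=\mathrm{Sq}^1x+ax,\qquad D_2(x)=\mathrm{Sq}^2x+a\,\mathrm{Sq}^1x+(a^2+b)x.\tag{1.4}$$
*If $X$ has finite type, there is a natural convergent spectral sequence*
$$E_2^{s,t}=\mathrm{Ext}^{s,t}_{\mathcal A(1)}(U\cdot H^*(X),\mathbb Z/2)\Longrightarrow\pi_{t-s}(M^{ko}(X))^\wedge_2 .$$

**Corollary 1.5.** *For $z\in\Omega_5(X,*)$, the mod 2 reduction of $[z]$ pairs trivially with $D_1(H^4(X))$ and with $D_2(H^3(X))$.*

*Proof.* The class $z$ gives a $ko$-module map $\Sigma^5ko\to M^{ko}(X)/M^{ko}(*)$. The induced map $U\cdot\widetilde H^*(X)\to\Sigma^5\mathbb Z/2$ is evaluation on $[z]$, and it is $\mathcal A(1)$-linear. ∎

### 1.2. Review: reduction to the K3 surface

The next result is due to Kreck and Kasprowski–Powell [Kre84, KP25]. We include a proof for completeness.

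**Proposition 1.6.** *For $\pi$ finitely presented, there is a stably exotic pair of type $(\pi,a,b)$ if and only if $a\ne0$ and $\kappa\neq0$ in $\Omega_4(B\pi)$.*

*Proof.* Put $X=B\pi$. A *1-smoothing* of a closed 4-manifold is a 2-connected lift of its stable tangent bundle to $E_X$. It exists exactly when the manifold has type $(\pi,a,b)$. We use two results of Kreck [Kre99, §2 and Theorem C]. First, two 1-smoothings of one manifold differ by a self-equivalence of $E_X$ over $BO$. Second, manifolds with bordant 1-smoothings are stably diffeomorphic.

Suppose $a\ne0$ and $\kappa\ne0$. Surgery on $S^4$ produces a manifold $M$ with a null-bordant 1-smoothing. Every 1-smoothing of every stabilization of $M$ is then null-bordant. Every stabilization of $M\#K3$ has a 1-smoothing representing $\kappa$. By (0.1), $M$ and $M\#K3$ are stably exotic.

For the converse, define $M^{\mathrm{Top}}(X)$ using $B\mathrm{Top}$ in place of $BO$, and let $C(X)$ be the cofiber of $M(X)\to M^{\mathrm{Top}}(X)$. Since $\mathrm{Top}/O$ is 2-connected [KS77], $C(*)$ is 3-connected. Hence $\pi_5C(X^{(1)})\to\pi_5C(X)$ is onto. So the kernel of $\Omega_4(X)\to\pi_4M^{\mathrm{Top}}(X)$ lies in the image of $\Omega_4(X^{(1)})$. That image is generated by $\kappa$, because $\Omega_3^{\mathrm{Spin}}=0$.

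Now let $M$ and $M'$ be stably homeomorphic manifolds of the given type. After stabilizing, choose a homeomorphism and use it to transport a 1-smoothing from $M$ to $M'$. This is possible because $E_X$ is pulled back from $B\mathrm{Top}$. The two bordism classes differ by an element of the kernel above, hence by a multiple of $\kappa$. If $\kappa=0$ they are equal. If $a=0$ they are equal because their signatures agree. In either case $M$ and $M'$ are stably diffeomorphic. ∎

### 1.3. Two test spaces

**Lemma 1.7.** *Twist $V$ by its inclusion in $B$. There is a homomorphism $\varphi\colon\Omega_4(V)\to\mathbb Q/\mathbb Z$ with $\varphi(\kappa)=1/2$.*

*Proof.* On the two axes, $M(P_1)\simeq MT\mathrm{Pin}^+$ and $M(P_2)\simeq MTSO$. Since $\Omega^{\mathrm{Spin}}_3=0$, the Mayer–Vietoris sequence identifies $\Omega_4(V)$ with the pushout of
$$\Omega_4^{\mathrm{Pin}^+}\longleftarrow\Omega_4^{\mathrm{Spin}}\longrightarrow\Omega_4^{SO}.$$
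There is an isomorphism $\Omega_4^{\mathrm{Pin}^+}\cong\mathbb Z/16$ sending $[K3]$ to $8$ [Sto88, KT90]. On the left use this isomorphism divided by 16, and on the right use the signature divided by 32. Both send $[K3]$ to $1/2$, so together they define $\varphi$. ∎

**Lemma 1.8.** *Twist $S^1\times S^2$ by the nonzero classes $a\in H^1$ and $b\in H^2$. Then $\kappa=0$.*

*Proof.* By (1.4), $\mathrm{Sq}^1U=Ua$, $\mathrm{Sq}^2U=Ub$, and $\mathrm{Sq}^1\mathrm{Sq}^2U=\mathrm{Sq}^2\mathrm{Sq}^1U=Uab$. So the module in Theorem 1.3 is generated by $U$, and $Q_1=\mathrm{Sq}^1\mathrm{Sq}^2+\mathrm{Sq}^2\mathrm{Sq}^1$ kills $U$. Counting dimensions, the module is $\mathcal A(1)\otimes_{\Lambda(Q_1)}\mathbb Z/2$.

By change of rings, the $E_2$-page is $\mathbb Z/2[v_1]$ with $v_1$ in bidegree $(t-s,s)=(2,1)$. In degree $t-s=4$ it vanishes for $s\geq3$. The generator of $\pi_4ko$ has filtration 3, so its image vanishes after 2-completion. As $2\kappa=0$ and $\Omega_4(S^1\times S^2)$ is finitely generated, $\kappa=0$. ∎

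## 2. Separating $w_1$ from $w_2$

### 2.1. Separations and the Evens norm

Replace $V\hookrightarrow B$ by a fibration, and call its fiber $G$.

**Definition 2.1.** A *separation* of a twisted space $X$ is a lift of $X\to B$ to $V$.

For example, a separation exists if $X$ is a union of two subcomplexes, with $a$ vanishing on one and $b$ on the other. If $X^{(3)}$ has a separation then $ab=0$, since this product vanishes on $V$.

The groups in the next lemma are known; compare Mikhailov–Wu [MW10].

**Lemma 2.2.** *The space $G$ is simply connected, with $\pi_2G\cong\pi_3G\cong\mathbb Z/2$ and $\pi_4G\cong\mathbb Z/4$.*

*Proof.* The map $V\to B$ is an isomorphism on $\pi_1$ and is onto on all homotopy groups. The universal cover of $V$ is homotopy equivalent to $P_2\vee P_2$. This gives $\pi_1G$ and $\pi_2G$, and shows that $\pi_jG=\pi_j(P_2\vee P_2)$ for $j\geq3$. The fiber of $P_2\vee P_2\to P_2\times P_2$ is the join $\Omega P_2*\Omega P_2$. Hence for $j\ge3$ we have $\pi_jG=\pi_jY$, where $Y=\Sigma(\mathbb{RP}^\infty\wedge\mathbb{RP}^\infty)$.

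The 4-skeleton of $Y$ is equivalent to $(S^3\cup_2e^4)\vee S^4$. It has $\pi_3=\mathbb Z/2$ and $\pi_4=\mathbb Z/2\{\eta\}\oplus\mathbb Z\{\iota\}$. The three 5-cells of $Y$ are the suspensions of $e^3\times e^1$, $e^1\times e^3$ and $e^2\times e^2$. In their attaching maps, the coefficients of $\iota$ are given by the cellular boundary and are $0,0,\pm2$. The coefficients of $\eta$ are detected by $\mathrm{Sq}^2(x_1x_2)=x_1^2x_2^2$, where $x_1,x_2$ are the degree-one generators, and are $0,0,1$. So $\pi_4Y$ is the quotient by $\eta\pm2\iota$, which is $\mathbb Z/4$. ∎

Let $p\colon\widetilde X\to X$ be the double cover classified by $a$, and write $c\mapsto\bar c$ for the deck transformation. A class $c\in H^n(\widetilde X)$ determines a map $(c,\bar c)\colon X\to(P_n\times P_n)_{h\mathbb Z/2}$. The *Evens norm* $N(c)\in H^{2n}(X)$ is the pullback of Steenrod's external square of the tautological class. It is natural and multiplicative, and
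$$p^*N(c)=c\bar c,\qquad N(p^*x)=\sum_ia^i\,\mathrm{Sq}^{n-i}x,\qquad N(c+c')=N(c)+N(c')+\mathrm{tr}(c\,\overline{c'}).\tag{2.3}$$
See [Eve91, Chapter 6]; the middle identity is Steenrod's construction of the squares.

**Proposition 2.4.** *The skeleton $X^{(4)}$ has a separation if and only if there is $c\in H^2(\widetilde X)$ with $\mathrm{tr}(c)=b$ and $N(c)=0$.*

*Proof.* Let $W=(P_2\times P_2)_{h\mathbb Z/2}$. Its double cover is classified by a class $a_0$, and carries the tautological class $c_0$ of the first factor. The subspace $(P_2\vee P_2)_{h\mathbb Z/2}$ is homotopy equivalent to $V$. The class $\mathrm{tr}(c_0)$ restricts to zero on $P_1$ and to the tautological class on $P_2$. So the inclusion $V\to B$ factors up to homotopy as
$$V\longrightarrow W\xrightarrow{(a_0,\,\mathrm{tr}\,c_0)}B.$$

Passing to universal covers shows that $(W,V)$ is 3-connected, with $\pi_4(W,V)\cong H_4(P_2\wedge P_2;\mathbb Z)\cong\mathbb Z/2$. The only obstruction to deforming a map from a 4-complex to $W$ into $V$ is therefore the pullback of the generator of $H^4(W,V)\cong\mathbb Z/2$. The external square is defined on $W/V$ and is nonzero on $P_2\wedge P_2$, so it is this generator. Its image in $H^4(W)$ is $N(c_0)$.

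A class $c$ as in the statement thus gives a map $X\to W$ whose restriction to $X^{(4)}$ deforms into $V$, and this is a separation. Conversely, a separation pulls $c_0$ back to a class $c\in H^2(\widetilde X^{(4)})=H^2(\widetilde X)$ satisfying both equations on $X^{(4)}$. They then hold on $X$, since restriction to $X^{(4)}$ is injective in degrees at most 4. ∎

*Remark 2.5.* By the Gysin sequence, $b$ is a transfer if and only if $ab=0$, and then $c$ is unique up to $p^*H^2(X)$. By (2.3), $N(c+p^*x)=N(c)+D_2(x)$. So Proposition 2.4 asks for the vanishing of $ab$, and then of the class of $N(c)$ in $H^4(X)/D_2(H^2(X))$. These play the role of the two obstructions of [KP25].

### 2.2. A classifying space for invariants that detect K3

Let $I$ be the Brown–Comenetz dual of the sphere [BC76], so that $[L,\Sigma^4I]=\mathrm{Hom}(\pi_4L,\mathbb Q/\mathbb Z)$ for every spectrum $L$. Spaces of bordism invariants built from such duals are familiar from Freed–Hopkins [FH21] and Brumfiel–Morgan [BM18].

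The spaces $\mathrm{Map}(M(x),\Sigma^4I)$, for $x\in B$, are the fibers of a fibration over $B$. In each fiber, keep the component which sends a generator of $\pi_4M(x)\cong\mathbb Z$ to $1/2$. This does not depend on the choice of generator, so we obtain a fibration $Z\to B$ with connected fiber $F$. For $j\geq1$ we have $\pi_jF=\mathrm{Hom}(\Omega^{\mathrm{Spin}}_{4-j},\mathbb Q/\mathbb Z)$. Explicitly,
$$\pi_1F=0,\qquad\pi_2F\cong\pi_3F\cong\mathbb Z/2,\qquad\pi_4F\cong\mathbb Q/\mathbb Z,\qquad\pi_jF=0\ \text{ for }j\geq5.\tag{2.6}$$
The generator of $\pi_1B$ acts on $\pi_4F$ by $-1$. Multiplication by $\eta$ gives surjections $\Omega_0^{\mathrm{Spin}}\to\Omega_1^{\mathrm{Spin}}\to\Omega_2^{\mathrm{Spin}}$. Dually, composition with $\eta$ gives injections $\pi_2F\to\pi_3F\to\pi_4F$.

**Lemma 2.7.** *Let $X$ be a connected twisted space with $a\neq0$. Then $\kappa\ne0$ in $\Omega_4(X)$ if and only if $X\to B$ lifts to $Z$.*

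*Proof.* By (1.2), $\lim_{x\in X}\mathrm{Map}(M(x),\Sigma^4I)\simeq\mathrm{Map}(M(X),\Sigma^4I)$. So vertical homotopy classes of lifts to $Z$ correspond to homomorphisms $\Omega_4(X)\to\mathbb Q/\mathbb Z$ sending $\kappa$ to $1/2$. Since $2\kappa=0$ and $\mathbb Q/\mathbb Z$ is injective, such a homomorphism exists exactly when $\kappa\neq0$. ∎

In particular, the homomorphism $\varphi$ of Lemma 1.7 gives a map $\lambda\colon V\to Z$ over $B$. The next proposition is the heart of the argument.

**Proposition 2.8.** *The map of fibers $\lambda\colon G\to F$ is bijective on $\pi_2$ and $\pi_3$ and injective on $\pi_4$.*

*Proof.* Both fibers are simply connected. The primary obstruction to lifting to $Z$ is the image under $\lambda_*\colon\pi_2G\to\pi_2F$ of the primary obstruction to lifting to $V$. If this map were zero, every 3-dimensional twisted space would lift to $Z$. That contradicts Lemmas 1.8 and 2.7. So $\lambda_*$ is bijective on $\pi_2$.

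Let $\gamma$ generate $\pi_2G$. Then $\lambda_*(\gamma\eta)$ and $\lambda_*(\gamma\eta^2)$ are nonzero, by the injectivity of composition with $\eta$ in $F$. The first fact shows that $\lambda_*$ is bijective on $\pi_3$. The second shows that $\gamma\eta^2$ is the element of order two in $\pi_4G\cong\mathbb Z/4$, and that it is not in the kernel. So $\lambda_*$ is injective on $\pi_4$. ∎

### 2.3. Proof of the main theorem

Since $\lambda$ is a map over $B$, Proposition 2.8 implies that the generator of $\pi_1B$ acts on $\pi_4G$ by $-1$. We identify $\pi_4G$ with $\mathbb Z/4$ so that $\lambda_*(1)=1/4$.

**Definition 2.9.** Let $g$ be a separation of $X^{(4)}$. Its obstruction cocycle on the 5-cells has a class in $H^5(X;(\mathbb Z/4)^a)$. Let $o(g)\colon H_5(X;\mathbb Z^a)\to\mathbb Z/4$ be evaluation of this class.

**Theorem 2.10.** *Let $X$ be a connected twisted space with $a\ne0$. Then $\kappa\neq0$ in $\Omega_4(X)$ if and only if $X^{(4)}$ has a separation $g$ with $o(g)=0$.*

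*Consequently, for $\pi$ finitely presented, there is a stably exotic pair of type $(\pi,a,b)$ if and only if $a\neq 0$ and $B\pi$ satisfies this condition.*

*Proof.* A lift of $X^{(4)}$ to $Z$ has an obstruction class in
$$H^5(X;(\mathbb Q/\mathbb Z)^a)\cong\mathrm{Hom}(H_5(X;\mathbb Z^a),\mathbb Q/\mathbb Z).$$
This class depends only on the vertical homotopy class of the restriction to $X^{(3)}$. It vanishes exactly when that restriction extends over $X^{(5)}$. For a lift of the form $\lambda g$, the class is $\lambda_*\circ o(g)$. By Proposition 2.8, it vanishes if and only if $o(g)=0$.

Suppose $o(g)=0$. Then $X^{(5)}$ lifts to $Z$, and by (2.6) so does $X$. Lemma 2.7 gives $\kappa\neq0$.

Conversely, suppose $\kappa\ne0$, and choose a lift $h\colon X\to Z$. The map $G\to F$ is 3-connected, so there is a separation $g'$ of $X^{(3)}$ with $\lambda g'$ vertically homotopic to $h|_{X^{(3)}}$. The isomorphism $\pi_3G\to\pi_3F$ carries the obstruction cocycle of $g'$ on the 4-cells to that of $h|_{X^{(3)}}$, which is zero. Hence $g'$ extends to a separation $g$ of $X^{(4)}$. The lifts $\lambda g$ and $h$ agree on $X^{(3)}$ up to vertical homotopy, so the obstruction class of $\lambda g$ vanishes. Thus $o(g)=0$.

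The last assertion follows from Proposition 1.6. ∎

The same comparison lets us work with one separation at a time.

**Corollary 2.11.** *Let $X$ be as in Theorem 2.10, and let $g$ be any separation of $X^{(4)}$. If $z\in\Omega_5(X,*)$ has boundary $n[K3]$, then*
$$o(g)([z])=2n\in\mathbb Z/4.$$
*Hence $\kappa\neq0$ if and only if $o(g)$ vanishes on the fundamental classes of all elements of $\Omega_5(X,*)$.*

*Proof.* Lift $z$ to $\Omega_5(X^{(5)},*)$. Its image in the cellular chain group $\Omega_5(X^{(5)},X^{(4)})=C_5(X;\mathbb Z^a)$ is a cycle representing $[z]$. Consider the cochain
$$C_5(X;\mathbb Z^a)\xrightarrow{\ \partial\ }\Omega_4(X^{(4)})\xrightarrow{\ g_*\ }\Omega_4(V)\xrightarrow{\ \varphi\ }\mathbb Q/\mathbb Z .$$
It sends this cycle to $\varphi(n\kappa)=n/2$.

Trivialize the twist over a 5-cell. The attaching map followed by $g$ then gives a map $S^4\to G$, which is the value of the obstruction cocycle on that cell. Our cochain applies to it the composite $\pi_4G\to\Omega_4^{\mathrm{Spin}}(G)\to\Omega_4(V)\to\mathbb Q/\mathbb Z$. By the definition of $\lambda$, this composite is $\lambda_*$. So $\lambda_*(o(g)([z]))=n/2$, which is the formula.

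Finally, since $2\kappa=0$, we have $\kappa=0$ exactly when an odd $n$ occurs. ∎

In the Atiyah–Hirzebruch spectral sequence for $\Omega_*(X)$, these fundamental classes form $E^5_{5,0}$. Theorem 2.10, applied to $X^{(4)}$, says that $\kappa$ is nonzero in $E^5_{0,4}$ exactly when $X^{(4)}$ has a separation. Corollary 2.11 then identifies $d_5\colon E^5_{5,0}\to E^5_{0,4}\cong2\mathbb Z/4$ with the restriction of $o(g)$.

## 3. Applications

### 3.1. The third obstruction can be nonzero

For $r\geq2$ we write $H^*(\mathbb Z/2^r\times\mathbb Z/2)=\mathbb Z/2[a,u,y]/(a^2)$. Here $a$ and $u$ come from the first factor and have degrees 1 and 2, $y$ comes from the second factor, and $\mathrm{Sq}^1u=0$.

**Proposition 3.1.** *Twist $X=B(\mathbb Z/8\times\mathbb Z/2)$ by $(a,ay)$. Then $X^{(4)}$ has a separation, but $\kappa=0$ in $\Omega_4(X)$.*

*Proof.* Let $e$ generate $H^1$ of the subgroup $\mathbb Z/4\subset\mathbb Z/8$. Then $\mathrm{tr}(e)=a$. The class $N(e)\in H^2(\mathbb Z/8)$ restricts to $e^2=0$, while $u$ restricts nontrivially, so $N(e)=0$. Thus $c=ey$ has transfer $ay$ and norm zero, and Proposition 2.4 applies.

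For the second claim, let $A_m=S^1\cup_me^2$. Let $T$ be $\mathbb{RP}^1$ or $\mathbb{RP}^\infty$, and twist $A_2\times T$ by $(a,ay)$, compatibly for the two choices of $T$. Let $q\colon A_8\to A_2$ be the identity on $S^1$ and $\zeta\mapsto\zeta^4$ on the disc. Twist $A_8\times T$ by pulling back along $q$.

The twist is trivial over $D^2\times T$, so excision gives exact sequences, natural in $T$,
$$\Omega_3^{\mathrm{Spin}}(T)\xrightarrow{\ \partial_m\ }\Omega_4(S^1\times T)\longrightarrow\Omega_4(A_m\times T),\qquad m=2,8.$$
For $m=8$ we use the trivialization pulled back from $m=2$. Since $q$ has degree 4 on the disc, $\partial_8=4\partial_2$.

On $A_2\times\mathbb{RP}^1=\mathbb{RP}^2\times\mathbb{RP}^1$ we have $ab=a^2y\ne0$, so $\kappa$ vanishes there by Theorem 2.10. Hence $\kappa=\partial_2(v)$ for some $v\in\Omega_3^{\mathrm{Spin}}(\mathbb{RP}^1)\cong\mathbb Z/2$. Now
$$\Omega_3^{\mathrm{Spin}}(\mathbb{RP}^\infty)\cong\Omega_2^{\mathrm{Pin}^-}\cong\mathbb Z/8$$
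(see [KT90]), so the image of $v$ in this group has the form $4v'$. In $\Omega_4(S^1\times\mathbb{RP}^\infty)$ we obtain $\kappa=\partial_2(4v')=\partial_8(v')$. Therefore $\kappa$ vanishes over $A_8\times\mathbb{RP}^\infty$. This space maps to $X$ compatibly with the twists. ∎

### 3.2. Abelian groups

The existence statement holds for arbitrary groups.

**Lemma 3.2.** *Let $a\neq0$ and $b=ay$ for some $y\in H^1(\pi)$. Suppose that $a$ lifts to $\mathbb Z/16$, or that $a$ lifts to $\mathbb Z/8$ and $y^3=0$. Then $\kappa\neq0$ in $\Omega_4(B\pi)$.*

*Proof.* Let $X$ be as in Proposition 3.1. The class $u$ pulls back to zero along $\mathbb Z/16\to\mathbb Z/8$. So under either hypothesis there is a map of twisted spaces $f\colon B\pi\to X$ with $f^*(uy^3)=0$.

Suppose $[K3]$ is the boundary of an element of $\Omega_5(B\pi,*)$, and let $z\in\Omega_5(X,*)$ be its image. Since $X^{(4)}$ has a separation, Corollary 2.11 shows that $[z]\neq0$. The group $H_5(X;\mathbb Z^a)$ is killed by 2, because a central element acts on the coefficients by $-1$. So the mod 2 reduction of $[z]$ is also nonzero.

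On the other hand, (1.4) gives
$$D_1(y^4)=ay^4,\quad D_1(uy^2)=auy^2,\quad D_1(u^2)=au^2,\quad D_2(y^3)=y^5,\quad D_2(uy)=u^2y.$$
These five classes vanish on $[z]$ by Corollary 1.5, and so does $uy^3$ by the choice of $f$. The six classes form a basis of $H^5(X)$, which is a contradiction. ∎

**Lemma 3.3.** *Twist $B(\mathbb Z/4\times\mathbb Z)$ by $(a,ay)$, where $a$ and $y$ generate $H^1$ of the two factors. Then $\kappa=0$.*

*Proof.* The kernel of $a$ is $\mathbb Z/2\times\mathbb Z$. Its cohomology is $\mathbb Z/2[e,y]/(y^2)$, with trivial deck action. Suppose $c$ has transfer $ay$ and norm zero. Then $c\neq0$ and $c^2=p^*N(c)=0$, which forces $c=ey$.

The class $N(e)\in H^2(\mathbb Z/4)$ restricts to $e^2\neq0$, so $N(e)=u$. By (2.3), $N(c)=u(y^2+ay)=auy\ne0$, a contradiction. Now apply Proposition 2.4 and Theorem 2.10. ∎

**Theorem 3.4.** *Let $\pi$ be finitely generated abelian and $a\ne0$. There is a stably exotic pair of type $(\pi,a,b)$ if and only if one of the following holds:*

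1. *$b=0$;*
2. *$b=ay$, where $a$ lifts to $\mathbb Z/8$ and $y$ lifts to $\mathbb Z/4$;*
3. *$b=ay$, where $a$ lifts to $\mathbb Z/16$.*

*Proof.* In case (1) all of $B\pi$ has a separation; this is Kreck's case. A degree-one class $y$ lifts to $\mathbb Z/4$ exactly when $y^2=0$, so cases (2) and (3) follow from Lemma 3.2 and Proposition 1.6.

Conversely, suppose $\kappa\neq0$ and $b\neq0$. Write $\pi$ as a product of cyclic groups of prime-power or infinite order. Among the generators on which $a$ is nonzero, choose one of least order, and add it to each of the others on which $a$ is nonzero. This gives a splitting $\pi=C\times\pi'$ with $a$ pulled back from $C$, where $C$ is $\mathbb Z$ or a cyclic 2-group.

By Theorem 2.10, $ab=0$. If $C=\mathbb Z/2$, then $a$ is not a zero divisor, contradicting $b\neq0$. Otherwise the Künneth formula shows that $b=ay$ for a nonzero $y\in H^1(\pi')$. There are three cases.

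- If $C=\mathbb Z/4$, choose a map $\mathbb Z\to\pi'$ on which $y$ is nonzero. Lemma 3.3 then gives $\kappa=0$, a contradiction.
- If $C=\mathbb Z/8$ and $y$ does not lift to $\mathbb Z/4$, then $y$ is nonzero on some element of order two in $\pi'$. Proposition 3.1 then gives $\kappa=0$. So $C=\mathbb Z/8$ forces case (2).
- For all remaining $C$, we are in case (3). ∎

*Remark 3.5.* The groups $\mathbb Z/8\times\mathbb Z/2$ and $\mathbb Z/16\times\mathbb Z/2$ have isomorphic cohomology rings, compatibly with Steenrod operations and with the twist $(a,ay)$. Their $E_2$-pages in Theorem 1.3 therefore agree, but only the second type contains a stably exotic pair. No answer to Question 0.2 can be phrased in terms of that data alone.

### 3.3. Dihedral groups

Let $m\ge4$ be a power of 2, and let $\pi=\langle r,s\mid r^2,s^2,(rs)^m\rangle$, with central element $t=(rs)^{m/2}$. Let $x,y\in H^1(\pi)$ be dual to $r,s$, and let $w$ be $w_2$ of the standard plane representation. Then
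$$H^*(\pi)=\mathbb Z/2[x,y,w]/(xy),\qquad\mathrm{Sq}^1w=(x+y)w,$$
and this ring is detected on the subgroups $\langle r,t\rangle$ and $\langle s,t\rangle$ [AM04, Chapter IV].

**Theorem 3.6.** *Let $a\neq0$. There is a stably exotic pair of type $(\pi,a,b)$ if and only if $b=0$, or $m\geq8$ and $(a,b)$ is $(x,y^2)$ or $(y,x^2)$.*

*Proof.* The case $b=0$ is as before. The only solutions of $ab=0$ with $a$ and $b$ nonzero are the two listed. By symmetry, take $(a,b)=(x,y^2)$.

If $m=4$, then $\ker a\cong(\mathbb Z/2)^2$, whose cohomology is a domain. So $N(c)=0$ implies $c\bar c=0$ and hence $c=0$. There is no separation of the 4-skeleton.

Let $m\geq8$. The group $\ker a$ is generated by $s$ and $rsr$. Let $e\in H^1(\ker a)$ take the values 1 and 0 on them. Then $\mathrm{tr}(e)=y$, and $e(t)=\bar e(t)=0$ because $m/4$ is even. On $\langle s,t\rangle$ the class $N(e)$ restricts to $e\bar e=0$. On $\langle r,t\rangle$ it restricts to the norm of $e|_{\langle t\rangle}=0$. So $N(e)=0$. Therefore $c=e^2$ has norm zero and transfer $\mathrm{Sq}^1y=y^2$, and the 4-skeleton has a separation $g$.

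It remains to evaluate $o(g)$. The twisted Bockstein $D_1$ sends $w^i$ to $xw^i$ for even $i$, and to $yw^i$ for odd $i$. For $j\ge1$,
$$D_1(w^ix^j)=(i+j+1)w^ix^{j+1},\qquad D_1(w^iy^j)=(i+j)w^iy^{j+1}.$$
So $D_1$ is exact. Hence $H_*(\pi;\mathbb Z^a)$ is killed by 2, and reduction mod 2 is injective on it. Moreover,
$$D_1(x^4)=x^5,\qquad D_1(wy^2)=wy^3,\qquad D_1(w^2)=w^2x,\qquad D_2(wy)=w^2y.$$
By Corollary 1.5, the fundamental class of any $z\in\Omega_5(B\pi,*)$ is determined by its values on the two remaining monomials, $y^5$ and $wx^3$.

The manifolds $\mathbb{RP}^5\to B\langle s\rangle$ and $\mathbb{RP}^4\times S^1\to B\langle r\rangle\times B\langle t\rangle$ satisfy $w_1=a$ and $w_2=b$, so they define classes in $\Omega_5(B\pi)$. On the first, $(y^5,wx^3)$ evaluates to $(1,0)$. On the second, $w=\theta(\theta+x)$ with $\theta$ the generator of $H^1(S^1)$, so $(y^5,wx^3)$ evaluates to $(0,1)$. Thus every $[z]$ is also the fundamental class of an element with zero boundary. By Corollary 2.11, $o(g)([z])=0$ for all $z$, and so $\kappa\neq0$. ∎

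**Corollary 3.7.** *If $\pi'$ has odd finite index in a finitely presented group $\pi$, then $(\pi,a,b)$ contains a stably exotic pair if and only if its restriction to $\pi'$ does. In particular, Theorems 3.4 and 3.6 answer Question 0.2 explicitly for every finite group with abelian or dihedral Sylow 2-subgroups.*

*Proof.* Restriction is injective on mod 2 cohomology, so we may assume $a$ is nonzero on both groups. If $\kappa$ vanishes over $B\pi'$, it vanishes over $B\pi$. Conversely, take a null-bordism of $\kappa$ over $B\pi$ and pass to the cover determined by $\pi'$. This shows that an odd multiple of $\kappa$ vanishes over $B\pi'$. Since $2\kappa=0$, so does $\kappa$. ∎
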